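\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\U}{\mathbb U}
\newcommand{\TT}{\mathbf T}
\newcommand{\intc}{\underline{c}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\ob}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{introremark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{The continuous associahedron of type $A$ via finite grids}
\author{Claude}
\date{Autonomous unpublished manuscript}

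\begin{abstract}
We give short proofs of the main results of Kulkarni, Matherne, Mousavand, and Rock on the continuous associahedron of type $A$: it is convex, its clusters lie on the boundary, its mutations are the edges cut out by coordinate hyperplanes, and it contains a chain of finite associahedra.
The proofs use compactness and the fact that two of its points differ by a function on a circle.
We also show that every cluster is realized by a point. That point need not be unique, so a uniqueness assertion in the original embedding theorem has to be dropped.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The associahedron of Tamari \cite{T51} and Stasheff \cite{S63} records the triangulations of a polygon and the flips between them, and hence the clusters and mutations of type $A$ \cite{CFZ02}.
Arkani-Hamed, Bai, He, and Yan \cite{ABHY18} realized it as the set of nonnegative solutions of a system of deformed mesh relations. Their realization was extended to all Dynkin quivers in \cite{BM24}, and to all seeds of finite type in \cite{PPPP23}.
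Kulkarni, Matherne, Mousavand, and Rock \cite{KMMR} imposed such relations on the continuous derived category of Igusa and Todorov \cite{IT15} and obtained a continuous associahedron.

This paper gives a shorter route to their main theorems, based on two observations.
\begin{itemize}
\item A point of the continuous associahedron is a coherent family of points of finite associahedra. Compactness therefore produces a point for every cluster. This replaces the quilting construction of \cite{KMMR} and the limiting argument used there for the embeddings.
\item The difference of two points is given by a single function on a circle. Cutting this function off outside an arc shows that a mutation has a one-dimensional face.
\end{itemize}

\subsection{The associahedron}
Fix a zigzag $\cZ$ in the continuous derived category $\cD$, and let $\cC$ be the set of indecomposables between $\cZ$ and $\cZ[1]$.
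Fix also a permissible function $\intc$ that is positive on $\cC$.
The continuous associahedron $\U=\U_{\cZ,\intc}\subset\R^{\cC}$ consists of the nonnegative solutions of the mesh relations deformed by $\intc$. All of these terms are recalled in Section~\ref{sec:strip}.
The three theorems below are numbered as in the introduction of \cite{KMMR}.

\begin{thm}\label{thm:convex}
The set $\U$ is convex.
\end{thm}

\subsection{Clusters, mutations, and embeddings}
For $X\in\cC$, let $\mathbb H_X\subset\R^{\cC}$ be the hyperplane on which the $X$-coordinate vanishes. For $\cS\subset\cC$, put
\[
F(\cS)=\U\cap\bigcap_{X\in\cS}\mathbb H_X .
\]
A \emph{solution for} a $\TT$-cluster $\cT$ is a point of $F(\cT)$.
A point $\Phi\in\U$ is on the \emph{boundary} if some nondegenerate segment in $\U$ ends at $\Phi$ and cannot be prolonged beyond $\Phi$ in $\U$.

\begin{thm}\label{thm:main}
Every $\TT$-cluster has a solution, and all of its solutions are on the boundary of $\U$.
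Suppose distinct $\TT$-clusters $\cT$ and $\cT'$ have unique solutions $\Phi$ and $\Phi'$.
Then $\cT$ and $\cT'$ are related by a $\TT$-mutation if and only if $F(\cT\cap\cT')$ is the segment from $\Phi$ to $\Phi'$.
\end{thm}

The existence statement answers the first half of \cite[Question 6.3]{KMMR}.
For an arbitrary $\TT$-mutation $\cT\to\cT'$, an \emph{edge} of the mutation is a segment in $F(\cT\cap\cT')$ from a solution for $\cT$ to a solution for $\cT'$, as in \cite[Theorem 6.11(2)]{KMMR}.
Let $\U_n=\U_{n,\intc}$ be the associahedra of type $A_n$ defined in Section~\ref{sec:embeddings}.

\begin{thm}\label{thm:embed}
There are embeddings $\U_2\hookrightarrow\U_3\hookrightarrow\cdots$ and embeddings $\iota_n:\U_n\hookrightarrow\U$ that commute with them.
Each $\U_n\hookrightarrow\U_{n+1}$ is an affine isomorphism onto a facet, so it preserves cluster vertices and mutation edges.
Each $\iota_n$ is piecewise linear. It sends the vertex of a cluster $\cS$ to a solution for a $\TT$-cluster $\widetilde\cS$, and the edge of a mutation $\cS\to\cS'$ onto an edge of the $\TT$-mutation $\widetilde\cS\to\widetilde\cS'$.
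\end{thm}

\begin{introremark}
The detailed form of this theorem, \cite[Theorem 6.18]{KMMR}, concerns a zigzag with one segment, and we use the same $\U_n$ and $\widetilde\cS$ in that case.
It also asserts that the solution for $\widetilde\cS$ is unique. We do not prove this assertion, because it is false (Proposition~\ref{prop:sharp}).
Consequently an edge in Theorem~\ref{thm:embed} can be smaller than $F(\widetilde\cS\cap\widetilde\cS')$. The same proposition shows that $\iota_n$ cannot in general be chosen affine.
\end{introremark}

\subsection{Earlier work}
The closest work is \cite{KMMR}. From it we take the definitions, the clusters $\widetilde\cS$, the brief arguments for convexity and for the boundary, and the idea behind Lemma~\ref{lem:corner} (see \cite[Lemma 5.8]{KMMR}). None of its results is assumed.
Our coordinates, and the picture of objects as chords of a circle, come from \cite{IT15}.
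Arkani-Hamed, He, Salvatori, and Thomas \cite[Section 2]{AHST22} read the mesh relations as a wave equation and obtain finite associahedra by sampling it along finitely many light rays. They also note that a solution with a zero at $X$ is controlled by its values on the objects compatible with $X$. We use both ideas.
The one substantial result we quote is the finite theorem of \cite{BM24}, which is also the starting point of \cite{KMMR}.

\subsection{Outline}
Section~\ref{sec:strip} sets up the strip, the mesh relations, and the finite case. Section~\ref{sec:clusters} contains two lemmas on compatibility. The theorems are proved in Section~\ref{sec:assoc}.

\subsection{Setting and notation}
``Object'' always means indecomposable object. We write $\mathbb S=\R/2\pi\Z$, and we use interval notation for arcs of $\mathbb S$. Numbered references to \cite{KMMR} are to its latest arXiv version.

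\section{The category $\cD$ and its finite grids}\label{sec:strip}

\subsection{The strip}
The objects of $\cD$ are the points $(x,y)$ of $\R\times(-\frac\pi2,\frac\pi2)$, and the shift is $(x,y)[1]=(x+\pi,-y)$.
Write $\ob ab$ for the point with $a=x-y$ and $b=x+y+\pi$. The objects are then the $\ob ab$ with $0<b-a<2\pi$, the edges of the strip are $b=a$ and $b=a+2\pi$, and
\[
\ob ab[1]=\ob b{a+2\pi}.
\]
The classes of $a$ and $b$ in $\mathbb S$ are the \emph{endpoints} of $\ob ab$. Two objects have the same pair of endpoints exactly when one is a shift of the other.

Write $V\le W$ if $\le$ holds in both coordinates, and $V<W$ if $<$ holds in both. The shift preserves these relations, and $V<V[1]$.

A \emph{tilting rectangle} is a nondegenerate rectangle in the closed strip whose sides have slope $\pm1$ in the $(x,y)$-plane. There is one with left corner $X=\ob ab$ and right corner $Y=\ob{a'}{b'}$ exactly when
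\begin{equation}\label{eq:prec}
a<a'\le b<b'\le a+2\pi .
\end{equation}
In this case we write $X\prec Y$ and denote the rectangle by $\Diamond(X,Y)$. Its \emph{middle corners} are $\ob a{b'}$ and $\ob{a'}b$. These may lie on the edges of the strip, whereas \eqref{eq:prec} forces $X$ and $Y$ to be objects.
The reflection $\ob ab\mapsto\ob{-b}{-a}$ reverses $\prec$.

A \emph{zigzag} $\cZ$ is a path across the open strip that consists of finitely many segments of slope $\pm1$ and meets each horizontal line of the strip once.
Going up $\cZ$, the coordinate $a$ never increases and $b$ never decreases. So no two points of $\cZ$ are related by $<$.
The closed region between $\cZ$ and $\cZ[1]$ is
\[
\cC=\{V\mid Z\le V\le Z'[1]\text{ for some }Z,Z'\in\cZ\}.
\]
This is the set of objects of the category $\cC_\cZ$ of \cite{KMMR}, and its shifts cover the strip.
If $X\prec Y$ in $\cC$, then every object of $\Diamond(X,Y)$ is in $\cC$. Moreover,
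\begin{equation}\label{eq:width}
\text{there are no $V,W\in\cC$ with }V[1]<W,
\end{equation}
since $Z[1]\le V[1]<W\le Z'[1]$ would give $Z<Z'$.

\subsection{Deformed mesh relations}
A real function $\intc$ on the objects is \emph{permissible} if it has a finite integral over every tilting rectangle. We fix such a function, positive on $\cC$.
All functions on objects are extended by $0$ to the edges of the strip.

\begin{definition}
A \emph{solution} is a real function $\Phi$ on the objects of $\cD$ that is nonnegative on $\cC$ and satisfies
\begin{equation}\label{eq:mesh}
\Phi\ob ab+\Phi\ob{a'}{b'}=\Phi\ob a{b'}+\Phi\ob{a'}b+\int_{\Diamond(\ob ab,\ob{a'}{b'})}\intc
\end{equation}
whenever $\ob ab\prec\ob{a'}{b'}$. The \emph{continuous associahedron} $\U$ is the set of restrictions of solutions to $\cC$.
\end{definition}

For any function $h:\mathbb S\to\R$, put $dh\ob ab=h(b)-h(a)$. Adding $dh$ to $\Phi$ preserves \eqref{eq:mesh}. The converse is d'Alembert's formula for the wave equation.

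\begin{lemma}\label{lem:dh}
The difference of two solutions is $dh$ for some $h:\mathbb S\to\R$.
\end{lemma}
\begin{proof}
Let $\eta$ be the difference. Taking $a'=b$ in \eqref{eq:mesh} gives $\eta\ob ab+\eta\ob b{b'}=\eta\ob a{b'}$ for $a<b<b'\le a+2\pi$.
Put $h(t)=\eta\ob0t$ for $0\le t\le2\pi$, so that $h(0)=h(2\pi)=0$. Then $\eta=dh$ on the objects with $0\le a<b\le 2\pi$, whose shifts cover the strip.
Both $\eta$ and $dh$ change sign under the shift; for $\eta$, take $b'=a+2\pi$. Hence $\eta=dh$ everywhere.
\end{proof}

Since $dh$ changes sign under the shift, a solution is determined by its restriction to $\cC$. From now on we identify the two.

\subsection{The finite case}
A \emph{grid} is a union $P$ of $n+1$ cosets of $2\pi\Z$, for some $n\geq1$, that contains the coordinates of the ends of all segments of $\cZ$.
List $P$ in increasing order as $(p_i)_{i\in\Z}$. The objects $\ob{p_i}{p_j}$, with $1\le j-i\le n$, form the Auslander--Reiten quiver of $\cD^b(A_n)$, with its usual shift. Its meshes are the cells $\Diamond(\ob{p_i}{p_j},\ob{p_{i+1}}{p_{j+1}})$, and $X\prec Y$ is the usual condition for $\operatorname{Ext}^1(Y,X)\ne0$.
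The objects of the grid on $\cZ$ form a slice. Those in $\cC$ form the region $\cC_P$ from this slice to its shift.

Let $\U_P$ be the set of functions on the objects of the grid that satisfy \eqref{eq:mesh} there and are nonnegative on $\cC_P$.
The relations for cells imply the others by summation, and they extend arbitrary values on the slice uniquely to the whole grid.
So restriction to $\cC_P$ identifies $\U_P$ with the set of nonnegative solutions of the deformed mesh relations of \cite{BM24}, the constants being the integrals of $\intc$ over the cells.

\begin{theorem}[{\cite[Theorem 1]{BM24}; see also \cite{PPPP23} for real constants}]\label{thm:finite}
The set $\U_P$ is an $n$-dimensional polytope. The map $\cS\mapsto\{\Phi\in\U_P\mid\Phi|_\cS=0\}$ is an inclusion-reversing bijection from the subsets of $\cC_P$ with no two elements related by $\prec$ to the nonempty faces of $\U_P$.
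In particular, vertices correspond to clusters and edges to mutations.
\end{theorem}

\section{$\TT$-clusters}\label{sec:clusters}

\begin{definition}
Objects $X,Y\in\cC$ are \emph{compatible} if neither $X\prec Y$ nor $Y\prec X$. A subset of $\cC$ is \emph{compatible} if its elements are pairwise compatible, and a maximal compatible set is a \emph{$\TT$-cluster}.
Two $\TT$-clusters are related by a \emph{$\TT$-mutation} if each contains exactly one object that is not in the other.
\end{definition}

If $\Phi$ is a solution and $X\prec Y$ in $\cC$, then the right side of \eqref{eq:mesh} is positive. So the zeros of $\Phi$ in $\cC$ form a compatible set.
In particular, \emph{the zero set in $\cC$ of a solution for a $\TT$-cluster $\cT$ is exactly $\cT$.}

\begin{lemma}\label{lem:corner}
Let $X\prec Y$ in $\cC$, and let $N$ be a middle corner of $\Diamond(X,Y)$ that is an object. Then $N$ is compatible with $X$, with $Y$, and with every object compatible with both $X$ and $Y$.
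\end{lemma}
\begin{proof}
The corner $N$ shares a coordinate with $X$ and one with $Y$, so it is compatible with both.
Write $X=\ob ab$, $Y=\ob{a'}{b'}$, and $V=\ob st$.
If $V\prec\ob a{b'}$, then \eqref{eq:prec} gives $V\prec X$ when $t<b$, and $V\prec Y$ when $t\ge b$.
If $V\prec\ob{a'}b$, it gives $V\prec X$ when $s<a$, and $V\prec Y$ when $s\ge a$.
The case $N\prec V$ follows by reflection.
\end{proof}

\begin{lemma}\label{lem:shift}
Let $N=\ob ab$ and $V$ be compatible objects of $\cC$.
\begin{enumerate}
\item If $N\prec V[k]$, then $k>0$. If $V[k]\prec N$, then $k<0$.
\item The object $V$ does not have one endpoint in each of the open arcs $(a,b)$ and $(b,a+2\pi)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Compatibility excludes $k=0$. If $N\prec V[k]$ with $k<0$, then $N[1]<V$. If $V[k]\prec N$ with $k>0$, then $V[1]<N$. Both contradict \eqref{eq:width}.

(2) Otherwise some shift $V[k]$ is $\ob st$ with $a<s<b<t<a+2\pi$. Then $V[k-1]\prec N\prec V[k]$, and (1) gives $0<k<1$.
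\end{proof}

\section{The associahedron}\label{sec:assoc}

\subsection{Solutions}

\begin{proposition}\label{prop:exist}
If $\cS\subset\cC$ is compatible, then $F(\cS)$ is nonempty.
\end{proposition}
\begin{proof}
For a grid $P$, let $F_P$ be the set of points of $\U_P$ that vanish on $\cS\cap\cC_P$. It is nonempty and compact by Theorem~\ref{thm:finite}.
The grids are directed by inclusion, and restriction gives continuous maps $F_{P'}\to F_P$ for $P\subset P'$.
Any finite set of objects lies in a grid, so $F(\cS)=\varprojlim F_P$. An inverse limit of nonempty compact Hausdorff spaces is nonempty, by Tychonoff's theorem.
\end{proof}

\subsection{Convexity and the boundary}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
Solutions are defined by affine equations and linear inequalities, and restriction to $\cC$ is linear.
\end{proof}

\begin{proof}[Proof of the first statement of Theorem~\ref{thm:main}]
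A $\TT$-cluster $\cT$ has a solution by Proposition~\ref{prop:exist}. Let $\Phi$ be any such solution.
Since $Z\prec Z[1]$ for $Z\in\cZ$, some $Y\in\cC$ is not in $\cT$, and by maximality $Y$ is incompatible with some $X\in\cT$.
Choose $\Phi_0\in F(\{Y\})$. Then $\Phi_0(X)>0=\Phi(X)$, so the $X$-coordinate becomes negative when the segment from $\Phi_0$ to $\Phi$ is prolonged beyond $\Phi$.
\end{proof}

\subsection{$\TT$-mutations and edges}
We now prove the second statement of Theorem~\ref{thm:main}. Keep its notation, and put $\cS=\cT\cap\cT'$.

\begin{proof}[Proof that an edge gives a mutation]
Suppose $F(\cS)$ is the segment from $\Phi$ to $\Phi'$. The zero set of any point of this segment lies in $\cT$ or in $\cT'$. By Proposition~\ref{prop:exist}, so does every compatible set containing $\cS$.
Hence any $X\in\cT\setminus\cS$ and $Y\in\cT'\setminus\cS$ are incompatible.
If an object $N$ is a middle corner of their rectangle, then $\cS\cup\{X,N\}$ and $\cS\cup\{Y,N\}$ are compatible by Lemma~\ref{lem:corner}. They lie in $\cT$ and $\cT'$ respectively, so $N\in\cS$.

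Both $\cT\setminus\cS$ and $\cT'\setminus\cS$ are nonempty by maximality. Fix $Y=\ob{a'}{b'}$ in $\cT'\setminus\cS$, and let $X_i=\ob{a_i}{b_i}$, for $i=1,2$, be in $\cT\setminus\cS$.
By the previous paragraph, the corners $\ob{a_i}{b'}$ and $\ob{a'}{b_i}$ are not related by $\prec$ to $X_1$ or $X_2$.

Suppose $X_1\prec Y\prec X_2$. Then $\ob{a_1}{b'}\not\prec X_2$ forces $a_1+2\pi<b_2$, and $\ob{a'}{b_1}\not\prec X_2$ forces $b_1<a_2$. Thus $X_1[1]<X_2$, contrary to \eqref{eq:width}.

So $X_1$ and $X_2$ are on the same side of $Y$, and by reflection we may assume $X_1,X_2\prec Y$.
Now $a_1<a_2$ would give $X_1\prec\ob{a_2}{b'}$, and $b_1<b_2$ would give $X_1\prec\ob{a'}{b_2}$. The same holds with the indices exchanged, so $X_1=X_2$.
Therefore $\cT\setminus\cS$ has one element, and likewise $\cT'\setminus\cS$.
\end{proof}

\begin{proof}[Proof that a mutation gives an edge]
Let $\cT=\cS\cup\{X\}$ and $\cT'=\cS\cup\{Y\}$. By maximality $X$ and $Y$ are incompatible, say $X=\ob ab\prec Y=\ob{a'}{b'}$.
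By Lemma~\ref{lem:corner} and maximality, each middle corner of $\Diamond(X,Y)$ is in $\cS$ or on an edge of the strip.

Call two points of $\mathbb S$ \emph{linked} if $h$ takes the same value at both whenever $dh$ is a difference of two points of $F(\cS)$. This is an equivalence relation. The middle corners show that $b'$ is linked to $a$, and $a'$ to $b$.

It suffices to prove that every point of $\mathbb S$ is linked to $a$ or to $b$. Indeed, by Lemma~\ref{lem:dh}, all differences of points of $F(\cS)$ are then multiples of one function, so $F(\cS)$ is a convex subset of the line through $\Phi$ and $\Phi'$. It stops at these two points, because $\Phi(X)=0<\Phi'(X)$ and $\Phi'(Y)=0<\Phi(Y)$.

The remaining points of $\mathbb S$ form the open arcs $(a,a')$, $(a',b)$, $(b,b')$, and $(b',a+2\pi)$. Let $K$ be one of these that is nonempty.

\smallskip
\noindent\emph{Claim. Let $N\in\cT\cup\cT'$ and $z\in\mathbb S$. Suppose that whenever an object of $\cC$ is compatible with $N$ and has exactly one endpoint in $K$, its other endpoint is linked to $z$. Then every point of $K$ is linked to $z$.}

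\smallskip
We may assume $N\in\cT$, as the other case is the same with $\Phi'$ and $Y$ in place of $\Phi$ and $X$.
Let $\Psi=\Phi+dh$ be any point of $F(\cS)$, normalized by $h(z)=0$, and put
\[
\Theta=\Phi+d(h\cdot 1_K).
\]
On an object of $\cC$ compatible with $N$, the function $\Theta$ agrees with $\Psi$ if the object has an endpoint in $K$, and with $\Phi$ otherwise. So $\Theta$ is nonnegative on these objects. It also vanishes on $\cT$, since $X$ has no endpoint in $K$.
If $V\in\cC$ is incompatible with $N$, then \eqref{eq:mesh} expresses $\Theta(V)=\Theta(V)+\Theta(N)$ as a positive integral plus the values of $\Theta$ at the middle corners. Those values are nonnegative by Lemma~\ref{lem:corner}.
Thus $\Theta$ is a solution for $\cT$, and uniqueness gives $\Theta=\Phi$. So $h\cdot1_K$ is constant, which means that $h=0$ on $K$. This proves the claim.
\smallskip

By Lemma~\ref{lem:shift}(2), the claim applies to $K=(a',b)$ with $(N,z)=(\ob{a'}b,b)$, and to $K=(b',a+2\pi)$ with $(N,z)=(\ob a{b'},a)$. So all of $[a',b]$ is linked to $b$, and all of $[b',a+2\pi]$ to $a$.

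Next let $K=(a,a')$. By Lemma~\ref{lem:shift}(2), the claim applies with $(N,z)=(X,b)$ unless some $V\in\cC$ compatible with $X$ has endpoints $a$ and $u\in K$. It applies with $(N,z)=(Y,a)$ unless some $W\in\cC$ compatible with $Y$ has endpoints $a'$ and $v\in K$.
If both $V$ and $W$ exist, write $V[k]=\ob u{a+2\pi}$ and $W[l]=\ob v{a'}$. Then
\begin{equation}\label{eq:both}
X\prec V[k],\qquad W[l]\prec Y,\qquad V[k]<W[l+1].
\end{equation}
Lemma~\ref{lem:shift}(1) gives $k>0>l$, so $V[1]<W$, contrary to \eqref{eq:width}. Hence the claim applies to $K$.

For $K=(b,b')$, use the pairs $(X,a)$ and $(Y,b)$ instead. The possible obstructions are now $V[k]=\ob bu$ and $W[l]=\ob{b'-2\pi}v$ with $u,v\in K$. These again satisfy \eqref{eq:both}, so they cannot both exist.
\end{proof}

\subsection{Embedding the finite associahedra}\label{sec:embeddings}
We first treat the zigzag $\cZ_+$ given by $a=0$, as in \cite{KMMR}. Then $\cC$ consists of the objects $\ob ab$ with $0\le a<b\le2\pi$. Two of them are compatible exactly when the corresponding intervals $[a,b]$ are nested or disjoint.

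Fix $2\pi=t_0>t_1>t_2>\cdots$ tending to $0$. For $i\ge1$, put $X_i=\ob0{t_i}$ and $G_i=(t_i,t_{i-1})$, and let $\ell_i$ be the set of objects whose interval lies in $G_i$ and has the same midpoint as $G_i$.
Let $P_n$ be the grid generated by $0,t_n,\dots,t_1$, and put $\U_n=\U_{P_n}$. For a cluster $\cS$ of $\cC_{P_n}$, set
\[
\widetilde\cS=\cS\cup\cR_n,\qquad\text{where}\quad \cR_n=\{X_i\mid i>n\}\cup\bigcup_{i\ge1}\ell_i .
\]
Up to the sign of the indices, these are the polytopes and sets of \cite[Section 6.4]{KMMR}.

\begin{lemma}\label{lem:tilde}
Each $\widetilde\cS$ is a $\TT$-cluster.
\end{lemma}
\begin{proof}
Any two of its intervals are nested or disjoint. Let $V$ be compatible with $\widetilde\cS$.

Suppose $V$ has an endpoint in $G_i$. That endpoint is interior to some member of $\ell_i$, which must then contain $V$. If the two endpoints of $V$ were at different distances from the midpoint of $G_i$, a member of $\ell_i$ of intermediate radius would be incompatible with $V$. So $V\in\ell_i$.

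Otherwise both coordinates of $V$ are in $\{0,t_0,t_1,\dots\}$. The first is not a $t_i$ with $i>n$, since $V$ is compatible with $X_i$. So $V\in\cR_n$ or $V\in\cC_{P_n}$, and in the latter case $V\in\cS$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:embed} for $\cZ_+$]
The clusters of $\cC_{P_{n+1}}$ that contain $X_{n+1}$ are the sets $\cS\cup\{X_{n+1}\}$, where $\cS$ is a cluster of $\cC_{P_n}$.
By Theorem~\ref{thm:finite}, restriction maps the vertices of the facet $\U_{n+1}\cap\mathbb H_{X_{n+1}}$ onto the vertices of $\U_n$. Both polytopes have dimension $n$, so restriction is an affine isomorphism between them. Its inverse is the embedding $\U_n\hookrightarrow\U_{n+1}$.
The clusters $\cS$ and $\cS\cup\{X_{n+1}\}$ give the same $\TT$-cluster $\widetilde\cS$.

Regard the $\U_n$ as nested, and number all their vertices. Triangulate each face, by induction on dimension, by coning from its first vertex over those of its facets that miss this vertex. This is the pulling triangulation \cite{DRS10}. It adds no vertices, and the triangulation of $\U_{n+1}$ restricts to that of $\U_n$.

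By Proposition~\ref{prop:exist}, we may choose one solution for each $\widetilde\cS$. Let $\iota_n$ send the vertex of $\cS$ to this solution, and extend affinely over each simplex. Then $\iota_n$ is continuous, takes values in the convex set $F(\cR_n)$, and agrees with $\iota_{n+1}$ on $\U_n$.

The restriction map $\rho:F(\cR_n)\to\U_n$ is continuous for the product topology. It sends any solution for $\widetilde\cS$ to the vertex of $\cS$. So $\rho\iota_n$ fixes the vertices and is affine on each simplex, hence is the identity, and $\iota_n$ is an embedding.

Finally, if $\cS\to\cS'$ is a mutation, then $\widetilde\cS\to\widetilde\cS'$ is a $\TT$-mutation by Lemma~\ref{lem:tilde}. The edge of $\cS\to\cS'$ is a simplex of the triangulation, so $\iota_n$ maps it onto the segment between the two chosen solutions. This segment lies in $F(\widetilde\cS\cap\widetilde\cS')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:embed} for other zigzags]
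Replacing $y$ by $-y$ if necessary, assume $\cZ$ has a segment of slope $+1$. Then $\cZ$ and $\cZ[1]$ reach the lower edge of the strip at different points. After a horizontal translation, a small triangle $\Delta=\{\ob ab\mid0\le a<b\le t_0\}$ lies strictly between them. Put $X_0=\ob0{t_0}$.

Let $V=\ob st\in\cC\setminus\Delta$, and suppose $V\prec W$ for some $W\in\Delta$. Then $s<0\le t<t_0$. Also $t_0\le s+2\pi$, since $V[1]\notin\Delta$. So $V\prec X_0$. Similarly, $W\prec V$ implies $X_0\prec V$.
Hence an object of $\cC\setminus\Delta$ that is compatible with $X_0$ is compatible with all of $\Delta$. Choose a maximal compatible set of such objects, and add it and $X_0$ to every $\cR_n$.

All points of $F(\cR_n)$ now vanish at $X_0$, so $X_0$ plays the role of $\ob0{2\pi}$. Let $\U_n$ be the associahedron of linearly oriented $A_n$ whose constants are the integrals of $\intc$ over the cells that $0,t_n,\dots,t_0$ determine in $\Delta$. Lemma~\ref{lem:tilde} and the preceding proof then apply in $\Delta$, with $t_0$ in place of $2\pi$.
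\end{proof}

\subsection{Failure of uniqueness}
The last result is not used above. It explains the form of Theorem~\ref{thm:embed}.

\begin{proposition}\label{prop:sharp}
Let $\cZ=\cZ_+$ and $n=2$.
\begin{enumerate}
\item If $\cS=\{\ob0{t_2},\ob{t_1}{2\pi}\}$, then $\widetilde\cS$ has infinitely many solutions.
\item If $\intc$ is constant, then no affine map $\U_2\to\U$ sends the vertex of every cluster $\cS$ into $F(\widetilde\cS)$.
\end{enumerate}
\end{proposition}
\begin{proof}
We use the following consequence of \eqref{eq:mesh}. If a solution $\Phi$ vanishes at $N\in\cC$, and $V\in\cC$ is incompatible with $N$, then $\Phi(V)$ is at least the value of $\Phi$ at either middle corner, and at least the integral of $\intc$ over the rectangle.

(1) Let $\Phi\in F(\widetilde\cS)$ and $G=G_2=(t_2,t_1)$. On $\cC$, the function $d1_G$ is $1$ at the objects $\ob su$ with $s\le t_2$ and $u\in G$, is $-1$ at the objects $\ob vt$ with $v\in G$ and $t\ge t_1$, and is $0$ elsewhere. In particular it vanishes on $\widetilde\cS$.
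Let $\alpha$ and $\beta$ be the infima of $\Phi$ on these two families. Then $\Phi+r\,d1_G\in F(\widetilde\cS)$ for $-\alpha\le r\le\beta$, so it suffices to show $\alpha+\beta>0$.

Given $\ob su$ and $\ob vt$, choose $\ob{v'}{u'}\in\ell_2$ with $u,v\in(v',u')$. Since $\Phi$ vanishes there and on $\cS$,
\[
\Phi\ob su\ge\Phi\ob0u\ge\Phi\ob0{u'},\qquad
\Phi\ob vt\ge\Phi\ob v{2\pi}\ge\Phi\ob{v'}{2\pi}.
\]
By \eqref{eq:mesh}, the sum of the two lower bounds is at least the integral of $\intc$ over $\Diamond(\ob0{u'},\ob{v'}{2\pi})$. This rectangle contains the fixed rectangle $\Diamond(\ob0{t_1},\ob{t_2}{2\pi})$, so $\alpha+\beta>0$.

(2) Suppose such a map exists. Three of the five clusters contain an object $\ob{t_2}b$ with $b\in\{t_1,2\pi\}$. If a solution $\Phi$ vanishes at this object, then
\[
0\le\Phi\ob{t_2}u\le\int_{\Diamond(\ob{t_2}u,\ob ub)}\intc\longrightarrow0\qquad\text{as }u\downarrow t_2 .
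\]
Three vertices of a convex pentagon span its plane, so $\Phi\ob{t_2}u\to0$ for every $\Phi$ in the image.
But if $\ob0{t_2}\in\cS$ and $\Phi\in F(\widetilde\cS)$, then for $\ob u{u'}\in\ell_2$ we have
\[
\Phi\ob{t_2}u\ge\Phi\ob0u\ge\int_{\Diamond(\ob0u,\ob u{u'})}\intc .
\]
The right side has a positive limit as $u\downarrow t_2$, a contradiction.
\end{proof}

\end{document}
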